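# Arbitrarily invisible attractors on balls of fixed radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilyashenko and Negut constructed structurally stable maps with bounded Lipschitz constants for which a quarter of the attractor is visited with frequency at most $2^{-n}$. They conjectured that this can persist on a ball of radius $n^{-b}$ in the space of all smooth maps. We show that, in the usual complete metric on $\mathrm{Diff}^1(\mathbb T^3)$, the frequency can be arbitrarily small on a ball of fixed radius. We also treat the $C^1$ distance that ignores inverses. There we obtain frequency $\exp(-cr^{-d})$ at radius $r$ in dimension $d$, under a weak bound on second derivatives. For that distance we also show that the original example has no ball of polynomial radius.

## 1. Introduction

An open set is *$\varepsilon$-invisible* for a map $G$ if almost every orbit visits it with upper frequency at most $\varepsilon$. Call $G$ *$L$-moderate* if $\|DG\|,\|(DG)^{-1}\|\le L$. Write $d_0$ for the uniform distance, and put
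$$d_1(F,G)=\max\{d_0(F,G),\|DF-DG\|_\infty\},$$
$$d^{\pm}(F,G)=\max\{d_1(F,G),d_1(F^{-1},G^{-1})\}.$$
The metric $d^\pm$ is the usual complete metric on $\mathrm{Diff}^1$. It is the one used for fibre maps in [IN] and [IV]. For $t\in\mathbb R/\mathbb Z$, let $|t|$ be the distance from $t$ to $0$.

### Previous results

Ilyashenko and Negut [IN] construct, for each $n\ge100$, a ball of 100-moderate structurally stable maps of a 4-manifold, for which about a quarter of the statistical attractor is $2^{-n}$-invisible. Its radius is of order $n^{-2}$ among skew products, and is not estimated among all maps. They conjecture, in the whole space, a radius $n^{-b}$ with $b\le4$ and a distance $n^{-3}$ from structurally unstable maps. See [GNSS] for an extension to higher-dimensional fibres.

The best rate I know of is due to Ilyashenko and Volk [IV]. They obtain $\varepsilon=2^{-n^k}$ on a ball of radius $cn^{-2}$ of *step skew products* over a shift, with phase space of Hausdorff dimension $3k$. They conjecture the same rate for a ball of smooth maps at distance $C/n$ from structurally unstable ones. They also record Thurston's question: can the rate be a tower of exponentials whose height grows with the dimension?

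### New results

**Theorem 1.** Let $d\ge3$ and $L>1$. There is $r>0$ with the following property. For all $\varepsilon,\eta\in(0,1)$ there is $F\in\mathrm{Diff}^\infty(\mathbb T^d)$ such that every $C^1$ diffeomorphism $G$ with $d^\pm(G,F)<r$ satisfies:

1. $G$ is $L$-moderate and structurally stable. It has exactly one attractor $\Lambda_G$, which is its statistical attractor if $G$ is $C^2$.
2. The third coordinate $t$ maps $\Lambda_G$ onto $\mathbb R/\mathbb Z$.
3. *Every* orbit visits $\{|t|<(1-\eta)/2\}$ with upper frequency at most $\varepsilon$.

Thus, on tori with the metric $d^\pm$, both exponents conjectured in [IN] can be taken to be zero. Every rate, including any tower, occurs in dimension three.

The centres in Theorem 1 have very large second derivatives, and the proof makes essential use of the inverses in $d^\pm$. The next three theorems concern $d_1$.

**Theorem 2.** Let $d\ge2$. Either let $k=d-1$ and let $L>1$ be arbitrary, or let $k=d$ and let $L$ be a suitable absolute constant. There are $c,C>0$ such that for all large $N$ there are $F_N\in\mathrm{Diff}^\infty(\mathbb T^d)$ with $\|D^2F_N\|\le CN$ and a coordinate $t$ with the following properties.

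Every $G$ with $d_1(G,F_N)<c/N$ is $L$-moderate and structurally stable. It has exactly one attractor, which is $C/N$-dense and is mapped onto $\mathbb R/\mathbb Z$ by $t$. If moreover $G$ is $C^2$ and $\|D^2G\|\le K$, where $K\ge2$, then its SRB measure satisfies
$$\mu_G\{|t|\ge\eta\}\le K^C\exp(-c\eta N^k)\qquad(C/N\le\eta\le1/2).$$

For fixed $\eta$, the set $\{|t|>\eta\}$ is therefore $\exp(-c'N^k)$-invisible throughout a $C^2$-ball of radius $c/N$. This holds even for all maps in the $d_1$-ball with $\|D^2G\|\le\exp(c'N^k)$. In terms of the radius $r$, this gives $\log(1/\varepsilon)\gtrsim r^{-d}$ in dimension $d$, with no skew product structure imposed on the perturbations. In [IV] the bound is $r^{-k/2}$ in dimension $3k$.

**Theorem 3.** Let $B=(\mathbb R/\mathbb Z)_y\times\{z\in\mathbb C:|z|\le2\}$. There is $r>0$ such that for every $\varepsilon>0$ there is a $C^\infty$ embedding $F:B\to\operatorname{int}B$ with the following properties.

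1. Every $G$ with $d_1(G,F)<r$ is a 100-moderate embedding. Its maximal attractor is hyperbolic, is conjugate to that of $F$, and projects onto the $y$-circle.
2. For all $C^2$ maps in a smaller $d_1$-ball about $F$, this is the statistical attractor, and $\{0<y<1/4\}$ is $\varepsilon$-invisible.

So every rate also occurs at a fixed $d_1$-distance from bifurcations of the attractor.

**Theorem 4.** A $d_1$-ball centred at the $n$-th map of [IN], on whose smooth members the conclusion of their main theorem holds, has radius at most $39\,n\,2^{-n}$.

I do not decide whether some other centre admits a $d_1$-ball of polynomial radius with exponential invisibility and no bound on second derivatives.

## 2. Preliminaries

Call a diffeomorphism of a closed manifold *stable* if it satisfies Axiom A and strong transversality. Such maps are $C^1$ structurally stable [Ro]. An *attractor* is an attracting basic set. We use standard hyperbolic theory [B, KH] and the following facts.

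**(F1)** (Mañé [M]; see also [PT].) Let $B^\pm(x)=\{v:Df^n(x)v\to0\text{ as }n\to\pm\infty\}$. Then $f$ is stable if and only if $B^+(x)+B^-(x)=T_xM$ for all $x$. In particular, products and finite covers of stable maps are stable.

**(F2)** (Sinai, Ruelle, Bowen; see [B].) A hyperbolic attractor of a $C^2$ map $G$ is the support of a unique SRB measure $\mu_G$. This is the unique equilibrium state of $-\log J^u$, where $J^u$ is the unstable Jacobian, and the pressure is zero. Almost every point of the basin, and of each unstable manifold in the attractor, is $\mu_G$-generic. If $G$ is stable and has only one attractor, its basin has full volume, so it is the statistical attractor. By uniqueness and upper semicontinuity of entropy, $\mu_G$ depends continuously on the $C^2$ map $G$ in the $C^1$ topology.

**(F3)** (Ruelle [Ru].) Let $f_\tau$ be a smooth family such that $f=f_0$ has a mixing hyperbolic attractor, and write $\partial_\tau f_\tau|_{\tau=0}=w\circ f$. For smooth $\varphi$,
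$$\frac{d}{d\tau}\Big|_{\tau=0}\int\varphi\,d\mu_{f_\tau}=\sum_{n\ge0}\int d(\varphi\circ f^n)(w)\,d\mu_f .$$

**(F4)** In a finite cover, the preimage of a basic set is a finite disjoint union of basic sets, and attractors lie over attractors. So if a stable map has one attractor, and the components of its preimage are cyclically permuted, then the lifted map has one attractor.

The next lemma gives stability with a uniform constant.

**Lemma 5.** For each stable $f\in\mathrm{Diff}^1(\mathbb T^d)$ there is $r_f>0$ with the following property. Let $G$ be a diffeomorphism of any flat $d$-torus. Suppose that for each $G$-orbit $(x_i)$ there is an $r_f$-pseudo-orbit $(z_i)$ of $f$ with $\|DG(x_i)-Df(z_i)\|\le r_f$ for all $i\in\mathbb Z$. Then $G$ is stable.

*Proof.* Put $A_i=DG(x_i)$ and define $(\mathcal Lv)_i=v_{i+1}-A_iv_i$ on $\ell^1(\mathbb Z,\mathbb R^d)$. Its adjoint on $\ell^\infty$ is $(\mathcal L^*\xi)_i=\xi_{i-1}-A_i^{T}\xi_i$. We claim that $\|\mathcal L^*\xi\|\ge r_f\|\xi\|$ if $r_f$ is small enough.

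Otherwise take counterexamples with $r_f\to0$, normalized and shifted so that $\|\xi\|=1$ and $|\xi_0|\ge1/2$. A pointwise limit gives an $f$-orbit $(z_i)$ and a bounded sequence with $\xi_0\ne0$ and $\xi_{i-1}=Df(z_i)^T\xi_i$. The pairing $\langle\xi_{i-1},v_i\rangle$ is constant whenever $v_{i+1}=Df(z_i)v_i$. Hence $\xi_0$ annihilates both spaces $B^\pm(z_1)$, contrary to (F1).

By the claim, $\mathcal L$ is onto. Given $w\in\mathbb R^d$, solve $(\mathcal Lv)_{-1}=w$ with all other entries of $\mathcal Lv$ zero. Then $w=v_0-A_{-1}v_{-1}\in B^+(x_0)+B^-(x_0)$. Apply (F1). ∎

## 3. A model on the two-torus

Suppose that $f\in\mathrm{Diff}^\infty(\mathbb T^2)$ is stable, has one attractor, and has a chosen lift $\tilde f$ commuting with $\mathbb Z^2$. Define its *drift* by
$$\operatorname{dr}(f)=\int(\tilde f(x)-x)_1\,d\mu_f .$$

**Proposition 6.** There is such an $f$, with attractor $\Lambda$, satisfying:

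(a) For every integer $T\ge1$, the preimage of each component of $\Lambda$ in $(\mathbb R/T\mathbb Z)\times(\mathbb R/\mathbb Z)$ is connected.

(b) There is a smooth $v:\mathbb T^2\to\mathbb R^2$, supported in any prescribed neighbourhood of $\Lambda$, such that $\operatorname{dr}(f+\tau v)$ has the sign of $\tau$ for all small $\tau\ne0$.

It can be chosen in either of two forms.

* *Basic form.* $\Lambda$ is connected and misses $\{x_2=0\}$, and $\tilde f$ preserves each strip $j<x_2<j+1$.
* *Slow form.* $\|Df-I\|$ is as small as desired. For some $m$, $\Lambda$ consists of one component in each strip $j/m<x_2<(j+1)/m$, and $\tilde f$ maps each such strip onto the next.

*Proof.* Steps 1 and 2 adapt the constructions of Smale and Plykin [KH, §17.2].

**Step 1: a derived-from-Anosov map.** Let $A=\begin{pmatrix}1&2\\1&1\end{pmatrix}$ act on an auxiliary torus $\hat T$. In eigencoordinates $A(u,s)=(\lambda u,-s/\lambda)$, where $\lambda=1+\sqrt2$. Let $P$ be the set of four half-periods. The map $A$ exchanges $p=(\frac12,0)$ and $q=(\frac12,\frac12)$, and fixes the other two.

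Use local coordinates $z=u+is$ centred at the points of $P$. Near these points replace $A$ by
$$h(u,s)=(\lambda u,-\omega(|z|)s).$$
Here $\omega$ is smooth and nonincreasing, equals $\lambda$ near $0$, and equals $1/\lambda$ beyond a small radius. We require $\omega(r)+r\omega'(r)>0$, and $\omega'(R)<0$ at the radius $R$ where $\omega(R)=1$. Then $h$ is a diffeomorphism commuting with $-\mathrm{id}$ and with translation by $q-p$. Near $P$ we have $h(z)=\lambda\bar z$.

Put $H=h^2$, and let $\hat\Lambda$ be the complement of the unstable sets of the four sources. It attracts all compact subsets of $\hat T\setminus P$.

Since $|h(z)|>|z|$ for $0<|z|<R$, the discs $|z|<R$ lie in these unstable sets. So do the points $z=\pm R$, whose preimages lie in the discs. At all other points $0<\partial_s(\omega s)<1$. Thus $h$ uniformly contracts $\partial_s$ on $\hat\Lambda$, and it multiplies $du$ by $\lambda$. Hence $\hat\Lambda$ is hyperbolic. The chain recurrent set of $H$ is then hyperbolic, so $H$ satisfies Axiom A.

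Let $\Lambda_0\subset\hat\Lambda$ be an attractor. It contains curves transverse to the $s$-lines, and these lines have irrational slope. So $\Lambda_0$ meets every $s$-half-line.

Suppose $y\in\hat\Lambda\setminus\Lambda_0$ is periodic. On its $s$-line, $y$ lies in a bounded gap of $\Lambda_0$. Some iterate fixes $y$ and both endpoints of the gap, and all three points attract along the line. On each side of $y$ there is therefore a periodic point with multiplier at least $1$ along the line. These two points must belong to $P$. But an $s$-line contains at most one point of $P$, a contradiction.

So all periodic points of $\hat\Lambda$ lie in $\Lambda_0$, and hence so do the $\alpha$-limit sets of points of $\hat\Lambda$. As $\Lambda_0$ is an attractor, $\hat\Lambda=\Lambda_0$.

**Step 2: the basic form.** Pass to the sphere $\hat T/\pm$, with charts $\zeta=z^2$ at the points of $P$. Remove $p$ and $q$, and write
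$$\zeta=\rho e^{2\pi i\alpha}\ (\rho>0)\ \text{ near }p,\qquad \zeta=-\rho e^{-2\pi i\alpha}\ (\rho<0)\ \text{ near }q.$$
Adding the circle $\mathcal C=\{\rho=0\}$ joins the two ends and gives a torus.

The map $h$ extends across $\mathcal C$ as $(\alpha,\rho)\mapsto(\alpha,-\lambda^2\rho)$. It fixes the homology class of $\mathcal C$ and reverses orientation. Hence $H=h^2$ acts trivially on homology. Choose torus coordinates with $(x_1,x_2)=(\alpha,\rho)$ near $\mathcal C$. Choose the lift $\tilde H$ that equals $(x_1,\lambda^4x_2)$ near $x_2=0$.

Let $O=\{|x_2|<\rho_0\}$ be a thin collar. Let $\chi(x_2)\ge0$ be a cutoff supported in $O$ and equal to $1$ near $0$. Define $f$ as $H$ followed by the time-one map of $-\chi(x_2)\sin(2\pi x_1)\partial_1$. Outside $O$ we have $f=H$. Near $\mathcal C$, $f$ is the time-one map of
$$X=-\sin(2\pi x_1)\partial_1+(4\log\lambda)x_2\partial_2 .$$
The nonwandering set consists of the image $\Lambda$ of $\hat\Lambda$, three sources, and the saddle $(0,0)$.

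The condition in (F1) is clear on $\Lambda$, at the saddle, and on the unstable sets of the sources. The remaining points lie on the unstable separatrices of the saddle. These leave $O$ along $x_1=0$, which is the $u$-axis. There $\partial_u\in B^-$ and $\partial_s\in B^+$. So $f$ is stable.

Let $U$ be the complement of $O$ and of small open discs about the two sources off $\mathcal C$. Then $\Lambda$ is the nested intersection $\bigcap_{n\ge0} f^n(U)$. The preimage of $U$ in each cover in (a) is compact and connected. This proves (a), and shows that $\Lambda$ is mixing.

**Step 3: the drift.** Translation by $q-p$ induces an involution $\sigma$ that commutes with $H$ and equals $-\mathrm{id}$ near $\mathcal C$. It acts as $-I$ on homology, and its lift fixing the origin commutes with $\tilde H$. For $\varphi=(\tilde f-\mathrm{id})_1$, the function $\varphi\circ\sigma+\varphi$ is therefore a coboundary on $\Lambda$. Since $\sigma$ preserves $\mu_f$, we get $\operatorname{dr}(f)=0$.

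Let $\theta=x_1$, a circle-valued function. Apply (F3) to $f_\tau=f+\tau w\circ f$ and $\varphi$. The series telescopes, and the variation of the displacement function itself contributes $\int d\theta(w)\,d\mu_f$. The result is
$$\frac d{d\tau}\Big|_{\tau=0}\operatorname{dr}(f_\tau)=\lim_{n\to\infty}\int d(\theta\circ f^n)(w)\,d\mu_f. \tag{1}$$
For (b), it suffices to show that (1) is nonzero for some $w$.

Suppose that it always vanishes. Lift $\theta$ to $\hat T\setminus P$, put $\theta_n=\theta\circ H^n$, and let $\hat\mu$ be the SRB measure on $\hat\Lambda$. Symmetrizing under $-\mathrm{id}$ gives
$$\int d\theta_n(w)\,d\hat\mu\to0 \tag{2}$$
for every smooth field $w$ compactly supported in $\hat T\setminus P$.

Each point of $\hat T\setminus P$ is interior to an embedded closed box $I_u\times J_s$ with three properties: it misses $P$, its interior meets $\hat\Lambda$, and its sides $I\times\partial J$ miss $\hat\Lambda$. Indeed, both $s$-half-lines from the point are dense, and at most one meets $P$. Choose $J$ accordingly, and then take $I$ short.

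In such a box, $\hat\Lambda$ is a union of unstable graphs over $I$, of bounded slope. The conditional measures of $\hat\mu$ on them are proportional to $du$, because $H$ multiplies $du$ by a constant. Also $\partial_s\theta_n\to0$ uniformly on the box. So real lifts of $\theta_n$ satisfy $\theta_n(u,s)=b_n(u)+o(1)$ uniformly.

Let $a\in C_c^\infty(\operatorname{int}I)$. Take $w$ supported in the box and equal to $a(u)\partial_u$ on the part of $\hat\Lambda$ in the box. Integrating (2) by parts along the graphs gives $\int a'b_n\,du\to0$.

Now let $\xi=\xi_1du+\xi_2ds$ be a smooth form supported inside the box. With $a(u)=\int\xi_2\,ds$,
$$\int d\theta_n\wedge\xi=-\int\theta_n\,d\xi=-\int a'b_n\,du+o(1)\longrightarrow0 .$$
By a partition of unity, this holds for every $\xi$ compactly supported in $\hat T\setminus P$.

Take $\xi=d\beta$, where $\beta=1$ near $p$ and $\beta=0$ near the rest of $P$. By Stokes' theorem the integral equals, up to sign, the winding number of $\theta_n$ about $p$. This number is $2$ for every $n$. The contradiction proves (b).

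**Step 4: the slow form.** Extend $X$ smoothly to the torus, and let $\phi^t$ be its lifted flow. The map $(\phi^1)^{-1}\tilde f$ is the identity near the lines $x_2\in\mathbb Z$. It thus defines a compactly supported diffeomorphism of the open annulus with zero twist. Such a map is smoothly isotopic to the identity with compact support. Hence there is a smooth $\mathbb Z^2$-equivariant isotopy $\Phi_t$ from the identity to $\tilde f$, equal to $\phi^t$ near those lines.

On $\mathbb R^2/(m\mathbb Z)^2$ define
$$f_{\rm sl}(x)=\Phi_{(j+1)/m}\Phi_{j/m}^{-1}(x)+e_2\qquad(j\le x_2\le j+1,\quad 0\le j<m).$$
Near the lines this equals $\phi^{1/m}+e_2$, so it is smooth. Moreover $Df_{\rm sl}=I+O(1/m)$.

On each closed strip, $f_{\rm sl}^m$ is smoothly conjugate to the $m$-fold lift of $f$ cut along $\mathcal C$. By (F1), (F4) and Step 2, $f_{\rm sl}$ is stable and has one attractor, with $m$ components.

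Compose $f_{\rm sl}$ with $\mathrm{id}+\tau v\circ f^{-1}$ on the strip $j=0$. The return map to this strip becomes the lift of $f+\tau v$, so the drift has the sign of $\tau$. Rescaling by $1/m$ gives the slow form, with (a) and (b). ∎

From now on, $g(x)=x-a_0\sin2\pi x$ with $a_0>0$ small. This is a stable circle diffeomorphism whose only attractor is $0$.

## 4. Proof of Theorem 1

We first show that a $d^\pm$-ball of fixed radius can be arbitrarily thin in the uniform distance.

**Lemma 7.** Given $d$ and $r'\in(0,1)$, there is $r>0$ with the following property. For every 2-moderate $F_0\in\mathrm{Diff}^\infty(\mathbb T^d)$ and every $\kappa>0$, the set
$$\mathcal U=\{G:\ \|DG-DF_0\|_\infty\le r',\ \ d_0(G,F_0)\le\kappa\}$$
contains a $d^\pm$-ball of radius $r$ with a $C^\infty$ centre.

*Proof.* Fix a smooth diffeomorphism $Q$ of $\mathbb R^d$, supported in the unit ball, with $\|DQ-I\|\le r'/8$ and $b:=\log\det DQ\not\equiv0$. Choose $\beta>0$ and open balls $U_1,U_2\subset B(0,2)$ such that $|b|\ge\beta$ on $U_1$ and $b=0$ on $U_2$.

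Let $z_1,\dots,z_l$ be a $\kappa/100$-net of distinct points. Put $\rho_i=\rho^i$, with $\rho$ small. Below, $o(1)$ refers to $\rho\to0$ and is uniform in $G$.

Let $Q_\rho$ equal $z_i+\rho_iQ((x-z_i)/\rho_i)$ on $B_i=B(z_i,\rho_i)$, and the identity elsewhere. Put $F=F_0Q_\rho$. For small $\rho$ we have $\|DF-DF_0\|\le r'/2$ and $d_0(F,F_0)\le4\rho$. Also
$$J:=\log|\det DF|=\log|\det DF_0|\circ Q_\rho+\sum_jb_j,$$
where $b_j(x)=b((x-z_j)/\rho_j)$ is supported in $B_j$.

Suppose $d^\pm(G,F)<r\le r'/2$, and put $E=F^{-1}G$. Both $F$ and $G$ are 3-moderate, so $E^{\pm1}$ are 9-Lipschitz. Comparing the derivatives of the inverses at the point $G(x)=F(Ex)$ gives $\|DF(Ex)-DG(x)\|\le9r$. Therefore $\|DF(Ex)-DF(x)\|\le10r$. Choose $r$, depending only on $d$, $r'$ and $\beta$, so that this implies
$$|J\circ E-J|\le\beta/4. \tag{3}$$

Fix $i$. The set $E^{-1}(\bigcup_{j>i}B_j)$ has volume $o(\rho_i^d)$. So we can choose $x\in z_i+\rho_iU_1$ and $x'\in z_i+\rho_iU_2$ outside it. Then $|J(x)-J(x')|\ge\beta-o(1)$.

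Suppose neither $Ex$ nor $Ex'$ lies in $B_i$. Then all $b_j$ with $j\ge i$ vanish at both points. The two points are within $36\rho_i$ of each other, and $\sum_{j<i}b_j$ has Lipschitz constant $O(\rho/\rho_i)$. Hence $|J(Ex)-J(Ex')|=o(1)$, which contradicts (3).

It follows that $\operatorname{dist}(Ez_i,z_i)\le19\rho$ for every $i$. Thus $d_0(E,\mathrm{id})\le\kappa/10+19\rho$, and $d_0(G,F_0)\le\kappa$ for small $\rho$. ∎

*Proof of Theorem 1.* We treat $d=3$. For larger $d$, multiply all the model maps by copies of $g$. We may assume $L\le2$.

**A long cycle.** Take $f$ in slow form, with $Df$ and $g'$ close to the identity in terms of $L$. Add a multiple of $e_1$ to the lift so that $\tilde f_1(b)-b_1\ge3$. On $M_N=\mathbb T^2\times(\mathbb R/N\mathbb Z)$ define
$$\Phi(b,y)=\big(f(b),\ \tilde f_1(b)+g(y-b_1)\big).$$
The covering $\Pi(b,y)=(b,\,y-b_1\bmod1)$ intertwines $\Phi$ with $f\times g$. So $\Phi$ is stable.

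The set $\Pi^{-1}(\Lambda\times\{0\})$ is a copy of the preimage of $\Lambda$ in $(\mathbb R/N\mathbb Z)\times(\mathbb R/\mathbb Z)$. By Proposition 6(a) and (F4), $\Phi$ has one attractor, with $m$ components. Each step of $\Phi$ increases the lifted coordinate $y$ by an amount in $[2,C_1-1]$, where $C_1$ is independent of $N$.

**Magnifying a bounded part of the cycle.** For small $\delta>0$ and $N\ge2/\delta$, put
$$w(y)=\sum_{j\in\mathbb Z}\frac{\delta}{\pi(1+\delta^2(y+jN)^2)},\qquad \Theta(y)=\int_0^yw .$$
Then $\Theta:\mathbb R/N\mathbb Z\to\mathbb R/\mathbb Z$ is a diffeomorphism, and
$$w\le\delta/\pi+1/N\le\delta,\qquad|(\log w)'|\le\delta .$$
Let $\Psi=\mathrm{id}\times\Theta$ and $F_0=\Psi\Phi\Psi^{-1}$. Writing $y'$ for the last coordinate of $\Phi(b,y)$, we have
$$DF_0(\Psi(b,y))=\begin{pmatrix}Df(b)&0\\ w(y')\,\partial_by'&\frac{w(y')}{w(y)}\,g'(y-b_1)\end{pmatrix}=D(f\times g)(\Pi(b,y))+O(\delta),$$
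uniformly in $N$.

Fix $\delta$ and $r'$ small in terms of $f$, $g$ and $L$ only. For each $N$, take $\kappa$ so small that for all $G\in\mathcal U$ the map $\Psi^{-1}G\Psi$ is uniformly within $\min(1,r_{f\times g}/2)$ of $\Phi$.

All maps in $\mathcal U$ are then $L$-moderate diffeomorphisms. Lemma 5, applied with $z_i=\Pi\Psi^{-1}x_i$, shows that they are stable. Since $\mathcal U$ is convex, they are all conjugate to $F_0$. Together with (F2), this proves assertion 1 on $\mathcal U$.

**The attractor surrounds the circle.** Each $G\in\mathcal U$ increases the lifted coordinate $y=\Theta^{-1}(t)$ by an amount in $[1,C_1]$. Suppose a component of $\Lambda_G$ omitted a value of $t$. It would then have a compact connected lift to $\mathbb T^2\times\mathbb R$. The lift of $G^m$ would map this set onto its translate by some $jN$, with $j\in\mathbb Z$. Iterating gives $m\le jN\le C_1m$, which is impossible when $N>C_1m$. This proves assertion 2.

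**Frequency of visits.** Choose $R$ with $\frac2\pi\arctan(\delta R)\ge1-\eta$. For $N>2R$, the arc $\Theta([-R,R])$ contains $\{|t|<(1-\eta)/2\}$. In $n$ steps an orbit makes at most $C_1n/N+2$ passages through this arc. Each passage lasts at most $2R+1$ steps. So the upper frequency is at most $C_1(2R+1)/N$, which is less than $\varepsilon$ for large $N$.

Finally, $r'$ does not depend on $N$, $\varepsilon$ or $\eta$. Lemma 7 gives the required ball inside $\mathcal U$. ∎

## 5. Proof of Theorem 2

We arrange $N^k$ cells in a cycle, like a base-$N$ counter, and let a drift confine typical orbits to a small part of the cycle. The cascade in [IV] also gains one power from each extra coordinate.

### Construction

Use the basic form if $k=d$, and the slow form if $k=d-1$. In this section $f$ denotes its product with $d-2$ copies of $g$.

Let $e'_1,\dots,e'_k$ be the list $e_1,\dots,e_d$, with $e_2$ omitted in the slow case. Let $x'_i$ be the corresponding coordinates. Let $\Gamma\subset\mathbb Z^d$ be generated by
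$$Ne'_i-e'_{i+1}\quad(i<k),\qquad Ne'_k,$$
and, in the slow case, also by $Ne_2$. Put $M_N=\mathbb R^d/\Gamma$ and $T=N^k$.

These generators identify $M_N$ linearly with $\mathbb T^d$, through a matrix $N^{-1}(I+O(1/N))$. One of the resulting coordinates is
$$t=T^{-1}(x'_1+Nx'_2+\dots+N^{k-1}x'_k).$$
It suffices to work on $M_N$, with a centre of bounded second derivative and a $d_1$-ball of radius $r$ independent of $N$. Rescaling then gives the radius $c/N$ and the bound $CN$.

Let $W\subset\mathbb R^d$ be defined by $|x_j|<1/2$ for $j\ge3$ and, in the basic case, also by $0<x_2<1$. Modulo $\Gamma$, the vector $e_1$ has order $T$ and generates all the $e'_i$. Hence the image of $W$ in $M_N$ contains the whole preimage $\Lambda_N$ of the attractor of $f$. On this image $x_1$ is well defined modulo $T$, and
$$t=x_1/T+O(1/N). \tag{4}$$
By Proposition 6 and (F4), $\Lambda_N$ is the only attractor of the lift of $f$ to $M_N$.

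Extend $v$ from Proposition 6(b) by a cutoff in $x_3,\dots,x_d$, so that it is supported in the image of $W$. Choose $\chi:\mathbb R/T\mathbb Z\to[-1,1]$ with derivatives bounded independently of $N$, such that
$$\chi=-1\ \text{ on }[1,T/2-1],\qquad \chi=1\ \text{ on }[T/2+1,T-1].$$
The centre is $F=\tilde f+\tau\chi(x_1)v$, with $\tau>0$ small. Let $d_1(G,F)<r$.

For small $\tau$ and $r$, Lemma 5 and convexity show that $G$ is stable and conjugate to the lift of $f$. It is also $L$-moderate after rescaling.

The usual estimates for cone fields, shadowing and continuation of hyperbolic sets depend only on local bounds. They are therefore uniform over the covers $M_N$. In particular, the conjugacy from $\Lambda_N$ to the attractor $\Lambda_G$ is uniformly close to the identity. This gives the density assertion.

By Proposition 6(a) for $2T$, the map $x_1:\Lambda_N\to\mathbb R/T\mathbb Z$ is not null-homotopic. By (4), neither is $t|_{\Lambda_G}$, so it is onto.

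Define the *height* $\operatorname{ht}(x)=\operatorname{dist}(x_1,T\mathbb Z)$ on $\Lambda_G$. It changes by a bounded amount in one step. By (4), it remains to prove
$$\mu_G\{\operatorname{ht}\ge Y\}\le K^Ce^{-cY}\qquad(0\le Y\le T/2). \tag{5}$$
The constants $c,C$ may change from line to line, but never depend on $N$, $G$ or $K$. Since $K\ge2$, constant factors can be absorbed in $K^C$.

### Estimates on unstable arcs

Measure lengths in a $\mathbb Z^d$-periodic metric in which $f$ expands a narrow unstable cone field near its attractor. Before choosing $\tau$, fix a small $\delta>0$. We require that curves tangent to the cones, of length at most $10\delta\|Df\|$, have chord at least $0.9$ times their length, even after projection to $\mathbb R^d/\mathbb Z^d$. We also require that $x_1$ varies by less than $1/10$ along them. Take $\tau$ and $r$ so small that the conjugacy above is within $\delta/10$ of the identity.

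A *standard arc* is an unstable arc in $\Lambda_G$ of length between $\delta$ and $2\delta$.

Unstable arcs have curvature at most $CK$, because a fixed iterate of $G$ transforms a curvature bound $b$ into $b/2+CK$. So $\log J^u$ is bounded and is $CK$-Lipschitz along them. For some $\lambda_1>1$, the distortion of every $G^{-n}$ on an unstable arc of length at most $2\delta$ is then at most
$$D:=\exp\sum_{i\ge0}\min(C,CK\lambda_1^{-i})\le K^C .$$

Push length forward from one standard arc, cut the images into standard arcs, and take Cesàro limits. By (F2) and compactness of the family of standard arcs:

**(S)** $\mu_G$ is an average of probability measures on standard arcs, whose densities with respect to normalized length lie in $[D^{-1},D]$.

For constants $a,C_0>0$, put
$$Z=\{C_0\le\operatorname{ht}\le T/2-C_0\},$$
$$E_n=\{x:\ x,Gx,\dots,G^nx\in Z,\ \ \operatorname{ht}(G^nx)\ge\operatorname{ht}(x)-an\}.$$

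**Lemma 8.** For suitable $a$, $C_0$ and $r$, every standard arc $\gamma$ satisfies $\operatorname{length}(\gamma\cap E_n)\le CDe^{-cn}$. Consequently $\mu_G(E_n)\le K^Ce^{-cn}$.

*Proof.* If $C_0$ is large, an orbit segment in $Z$ stays in one of its two halves. There $G$ is $r$-close to the lift of a fixed map $f_*=f\mp\tau v$. The height increment of $f_*$ is a smooth periodic function $\varphi_*$. By Proposition 6(b), we can choose $a>0$ such that $\int\varphi_*\,d\mu_{f_*}\le-4a$ for both halves.

This integral is the derivative at $\kappa=0$ of the pressure of $-\log J^u_{f_*}+\kappa\varphi_*$. Fix $\kappa>0$ such that the pressure is at most $-3a\kappa$. Write $J_n$ for the unstable Jacobian of the $n$-th iterate, and $S_n$ for Birkhoff sums. For each $(n+1,\delta/4)$-separated subset of the attractor of $f_*$,
$$\sum_z J_n^{f_*}(z)^{-1}e^{\kappa S_n\varphi_*(z)}\le Ce^{-2a\kappa n}. \tag{6}$$

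Let $\iota>0$ be small. If $C_0$ is large, an orbit segment in $Z$ extends far in both time directions within the region where $G$ is $r$-close to $f_*$. If also $r$ is small, its projection is $\iota$-shadowed by an orbit segment in the attractor of $f_*$, with $\iota$-close unstable directions. For $x\in E_n$, the initial point $z$ of the shadow thus satisfies
$$S_n\varphi_*(z)\ge-an-1,\qquad J_n^G(x)\ge e^{-a\kappa n/2}J_n^{f_*}(z), \tag{7}$$
provided that $\iota$ and $r$ are small enough.

Choose a maximal set of points of $\gamma\cap E_n$ whose $G^n$-images are $\delta$-separated along $G^n\gamma$. At some time in $[0,n]$, any two of them have arc distance between $\delta$ and $3\delta\|Df\|$. Their shadows are therefore $(n+1,\delta/4)$-separated. By maximality and the distortion bound,
$$\operatorname{length}(\gamma\cap E_n)\le2\delta D\sum_xJ_n^G(x)^{-1}.$$
By (6) and (7), this is at most $CDe^{-a\kappa n/2}$. The last assertion follows from (S). ∎

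**Lemma 9.** There is $n_1$, independent of $N$ and $G$, such that for each standard arc $\gamma$, the arc $G^{n_1}\gamma$ contains a standard arc $\gamma'$ with $\min_{\gamma'}x_1\ge\max_\gamma x_1+1$ in lifted coordinates.

*Proof.* The map $f+\tau v$ has positive drift, and periodic measures approximate its SRB measure. So it has a periodic orbit in its attractor with positive $x_1$-displacement. This displacement is an integer, so the continuation of the orbit to $f$ has the same displacement.

The stable manifold of that orbit crosses every unstable arc in the attractor of $f$. By compactness there is $n_1$ such that each such arc of length $\delta/2$ contains a point whose $x_1$-coordinate increases by at least $10$ in $n_1$ steps. By the conjugacy, each standard arc for $G$ contains a point with increase at least $9$. Take $\gamma'$ through its image. ∎

### Proof of (5)

Put
$$\mathrm{Bot}=\{\operatorname{ht}<C_0\},\quad \mathrm{Top}=\{\operatorname{ht}>T/2-C_0\},\quad \mathrm{Top}'=\{\operatorname{ht}>T/2-C_0-1\}.$$
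We first show that
$$\mu_G(\mathrm{Top})\le K^Ce^{-cT}. \tag{8}$$

Let $\mathrm{Up}$ be the set of points of $\mathrm{Bot}$ whose orbit reaches $\mathrm{Top}'$ before returning to $\mathrm{Bot}$. Define $\mathrm{Down}\subset\mathrm{Top}'$ symmetrically. Visits to these two sets alternate along orbits, so they have equal measure. If $x\in\mathrm{Up}$, then $Gx\in E_n$ for some $n\ge cT$. By Lemma 8,
$$\mu_G(\mathrm{Down})=\mu_G(\mathrm{Up})\le K^Ce^{-cT}. \tag{9}$$

Let $j=\lceil C_2\log K\rceil$, with $C_2$ a large constant. We may assume that $x_1$ changes by less than $T/4$ in $jn_1$ steps. Otherwise $\log K\ge cT$, and (8) is trivial.

A standard arc $\gamma$ that meets $\mathrm{Top}$ lies in $\mathrm{Top}'$. Applying Lemma 9 $j$ times gives a standard arc $\gamma'\subset G^{jn_1}\gamma$ at height at most $T/2+C_0+1-j$.

A point of $\gamma'$ that returns to $\mathrm{Top}'$ before reaching $\mathrm{Bot}$ lies in $E_n$ for some $n\ge cj$. So does a point that never reaches either set. By Lemma 8, these points have total length at most $CDe^{-cj}$. This is at most $\delta/2$ if $C_2$ is large.

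The remaining points of $\gamma'$ pull back to a subset of $\gamma$ of length at least $\frac\delta2e^{-Cj}\ge K^{-C}$. Each point of this subset visits $\mathrm{Down}$ at some time in $[0,jn_1]$. By (S) and invariance,
$$K^{-C}\mu_G(\mathrm{Top})\le(jn_1+1)\,\mu_G(\mathrm{Down}).$$
Together with (9), this proves (8).

Now let $\operatorname{ht}(x)\ge Y$. We may assume that $Y$ exceeds any fixed constant. By Lemma 8, almost every backward orbit leaves $Z$. Let $n\ge0$ be minimal with $G^{-n}x\notin Z$.

* If $G^{-n}x\in\mathrm{Bot}$, then $n\ge cY$ and $G^{-n+1}x\in E_{n-1}$.
* If $G^{-n}x\in\mathrm{Top}$, then either $n\le T/a+1$ or $G^{-n+1}x\in E_{n-1}$.

Therefore
$$\mu_G\{\operatorname{ht}\ge Y\}\le\sum_{n\ge cY}\mu_G(E_{n-1})+(T/a+2)\,\mu_G(\mathrm{Top})\le K^Ce^{-cY}.$$
This proves (5) and Theorem 2. ∎

## 6. Proofs of Theorems 3 and 4

We use the classical realization of equilibrium states as absolutely continuous invariant probabilities (acips).

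**Lemma 10.** Let $E(y)=qy\bmod1$, with $q\ge2$ an integer. Let $\psi$ be Lipschitz, with pressure $P>\max\psi$ and equilibrium state $\mu_\psi$. There is an increasing circle homeomorphism $\Xi$, fixing $0$, such that $S=\Xi E\Xi^{-1}$ is a $C^{1+\alpha}$ expanding map with $S'\circ\Xi=e^{P-\psi}$ and acip $\Xi_*\mu_\psi$. The acips of smooth maps tending to $S$ in $C^1$ converge weakly to this measure.

*Proof.* The Ruelle–Perron–Frobenius theorem [B] gives a nonatomic, fully supported probability $\nu$ with Jacobian $e^{P-\psi}$, equivalent to $\mu_\psi$. Take $\Xi(y)=\nu[0,y]$. This gives the derivative and the acip. A conjugacy between expanding circle maps is bi-Hölder, so $S'$ is Hölder. Convergence follows as in (F2). ∎

*Proof of Theorem 3.* The idea comes from freezing phase transitions [H, CKQ].

Take $q=3$. Choose a closed arc $I\subset(\frac13,\frac23)$ such that the two remaining pieces of this interval are shorter than $3^{-10}$. We also require that every invariant measure with $\nu(I)=0$ has entropy less than $\log2.1$. This is possible by upper semicontinuity of entropy, since the middle-thirds Cantor set has entropy $\log2$.

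Let $\beta$ be Lipschitz, with $0\le\beta\le1$, equal to $1$ on $I$ and to $0$ outside $(\frac13,\frac23)$. The potentials
$$\psi_M=-(\log1.6)\max_{0\le j<M}\beta\circ E^j$$
decrease to a function $\psi_\infty$. Their pressures $P_M$ decrease, and
$$P_M\ge P_\infty:=\sup_\nu\Big(h(\nu)+\int\psi_\infty\,d\nu\Big)\ge\log2 .$$

Let $\mu$ be a limit point of the equilibrium states $\mu_{\psi_M}$. Upper semicontinuity gives $h(\mu)+\int\psi_{M'}\,d\mu\ge\lim P_M$ for each $M'$. Hence $P_M\to P_\infty$, and $\mu$ attains the supremum. So do almost all of its ergodic components.

An ergodic $\nu$ with $\nu(I)>0$ gives a value at most $\log(3/1.6)<\log2$. Thus $\mu(I)=0$ and $P_\infty<\log2.1$.

For large $M$ we therefore have $\mu_{\psi_M}(I)<\varepsilon$, and Lemma 10 gives a map with $2\le S'\le3.36$. The arc $\Xi(I)$ has length at least $1/3.36-2\cdot2^{-10}>1/4$. After conjugating by a rotation and smoothing, we obtain a $C^\infty$ map $S$ with $1.9\le S'\le3.5$ whose acip gives $[0,\frac14]$ mass less than $\varepsilon$. Put
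$$F(y,z)=\big(S(y),\ e^{2\pi iy}+z/10\big).$$

Distinct $S$-preimages of a point are at least $1/3.5$ apart. So the corresponding image discs are at distance greater than $1$ from one another, and they lie in $|z|\le1.2$. The derivative is triangular, with diagonal blocks $S'$ and $\frac1{10}I$, and off-diagonal block of norm $2\pi$. Hence $F$ is 40-moderate.

The embedding, trapping and cone conditions thus hold with margins independent of $\varepsilon$. They persist on a $d_1$-ball of fixed radius. Since the ball is connected, all its maximal attractors are conjugate to the solenoid of $F$. Their unstable curves are uniformly transverse to the discs, so they project onto the circle.

Finally, the SRB measure of $F$ projects to the acip of $S$. Assertion 2 now follows from (F2). ∎

*Proof of Theorem 4.* The map of [IN] is
$$F(y,z,x)=(2y,\ e^{2\pi iy}+\lambda z,\ f_y(x)),$$
and its invisible set is $V=\{0<x<1/4\}$. Every $f_y$ maps $(0,1]$ into itself. For $y\in[0,3/8)$, it acts there by $f_y(x)=(1-\frac1{2n})x$. Since $e^{-3/2}<1/4$, any $3n$ consecutive steps with $y\in(0,3/8)$ carry $(0,1]$ into $(0,1/4)$.

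Let $r>0$ be small, and take $q=2$. Put $\ell=3n+2$ and $M=\lceil2(\ell+1)/r\rceil$. Let $\beta$ be Lipschitz, with $0\le\beta\le1$, equal to $1$ on $[2^{-\ell-1},2^{-\ell}]$ and supported in $U=(0,2^{1-\ell})$. Define
$$\psi=r\max_{0\le j<M}\beta\circ E^j .$$

Consider binary sequences made of blocks of length $M$. Each block starts with $0^\ell1$, and all other digits are independent and fair. Averaging over shifts gives an invariant measure of entropy $(1-\frac{\ell+1}M)\log2$, for which $\psi=r$ almost everywhere. Hence
$$\log2+r/2\le P\le\log2+r .$$
Entropy is at most $\log2$, so $\int\psi\,d\mu_\psi\ge r/2$. On the other hand, $\int\psi\,d\mu_\psi\le rM\mu_\psi(U)$. For $n\ge100$ this gives
$$\mu_\psi(U)\ge\frac1{2M}>\frac r{13n}.$$

Lemma 10 gives $S$ with $S(0)=0$ and $2e^{-r}\le S'\le2e^r$. In particular, $d_1(S,E)<3r$ and $\Xi(1/4)\le e^{2r}/4<3/8$. So the open set
$$\{y:\ S^jy\in(0,3/8)\text{ for }0\le j<3n\}$$
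contains $\Xi(U)$, and has acip measure greater than $r/(13n)$. The bounds on this measure and on $d_1(S,E)$ persist for a $C^\infty$ approximation of $S$.

Replace $2y$ by this approximation in the formula for $F$. The resulting map is within $3r$ of $F$. Almost every orbit starting with $x\in(0,1]$ visits $V$ with lower frequency greater than $r/(13n)$. Taking $r=13\,n\,2^{-n}$ proves the theorem. ∎
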